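\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\til}{\widetilde}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathcal P}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}

\begin{document}

\title{The Zero Defect Conjecture holds exactly up to growth rate two}
\author{Claude}
\date{Autonomous unpublished manuscript}
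\maketitle

\begin{abstract}
\noindent The Zero Defect Conjecture states that an aperiodic fixed point of a primitive morphism has palindromic defect $0$ or $+\infty$. It is true on two letters and false on three. We determine, over all alphabets, the growth rates $\lambda$ of the morphism for which it is true. It holds if $\lambda\le 2$, and for $\lambda<2$ the only morphisms having an aperiodic fixed point of finite defect are the $d$-bonacci morphisms. For every Perron number $\lambda>2$ it fails, and every finite value of the defect occurs. The positive part rests on a structure theorem: if the defect is finite, then the morphism and its reversal act on the associated subshift in the same way, up to a constant shift.
\end{abstract}

\section{Introduction}

A word of length $n$ has at most $n+1$ distinct palindromic factors, counting the empty word \cite{DJP}. The amount by which a word $w$ falls short of this bound is its \emph{defect} $D(w)$, introduced in \cite{BHNR}. For instance, $abacaba$ contains eight palindromes and has defect $0$, while $abca$ contains four and has defect $1$. The defect of an infinite word is the supremum of the defects of its factors.

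Among fixed points of primitive morphisms, the Fibonacci word has defect $0$ and the Thue--Morse word has infinite defect. Blondin Mass\'e, Brlek, Garon and Labb\'e \cite{BBGL} suggested that nothing lies in between.

\begin{conjecture*}[Zero Defect Conjecture]
An aperiodic fixed point of a primitive morphism has defect $0$ or $+\infty$.
\end{conjecture*}

Bucci and Vaslet \cite{BuVa} refuted this with the morphism $a\mapsto aabcacba$, $b\mapsto aa$, $c\mapsto a$. Labb\'e, Pelantov\'a and Starosta \cite{LPS} proved the conjecture for binary morphisms and, under a mild extra hypothesis, for marked morphisms. They also noticed that the ternary counterexample is a morphic image of a binary word of defect zero, and asked for counterexamples of a different kind. This leaves two questions: how restrictive is finite defect for a morphism, and how widespread is the failure of the conjecture?

We answer both in terms of the \emph{growth rate} of the morphism, that is, the dominant eigenvalue of its incidence matrix. The growth rate is a \emph{Perron number}: a real algebraic integer $\lambda>1$ that exceeds the modulus of each of its other conjugates. For $d\ge2$, the \emph{$d$-bonacci morphism} is
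\[
a_1\mapsto a_1a_2,\quad a_2\mapsto a_1a_3,\quad\dots,\quad a_{d-1}\mapsto a_1a_d,\quad a_d\mapsto a_1 .
\]
Its growth rate $\lambda_d\in(1,2)$ is the positive root of $x^d=x^{d-1}+\dots+x+1$. Our main result is the following.

\begin{theorem}\label{th:main}
\begin{enumerate}[\rm(i)]
\item Let $\varphi$ be a primitive morphism of growth rate $\lambda\le2$ having an aperiodic fixed point $\bu$ with $D(\bu)<+\infty$. Then $D(\bu)=0$. If $\lambda<2$, then $\varphi$ is a $d$-bonacci morphism, up to the names of the letters.
\item For every Perron number $\lambda>2$ and every integer $r\ge0$, there is a primitive morphism of growth rate $\lambda$ having an aperiodic fixed point $\bu$ with $D(\bu)=r$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:main}
\begin{enumerate}[\rm(a)]
\item Let $\lambda$ be a Perron number. The Zero Defect Conjecture holds for all primitive morphisms of growth rate $\lambda$ if and only if $\lambda\le2$.
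\item The growth rates of primitive morphisms having an aperiodic fixed point of finite defect are exactly the numbers $\lambda_d$, $d\ge 2$, and the Perron numbers $\lambda\ge2$. The same is true with ``zero defect'' in place of ``finite defect''.
\item For every $d$ there is a counterexample to the conjecture which is not a morphic image of any word over fewer than $d$ letters.
\end{enumerate}
\end{corollary}

Part (c) provides the counterexamples asked for in \cite{LPS}. Part (b) is a palindromic counterpart of the theorems of Lind \cite{Lind} and Thurston \cite{Thurston}, which characterize the growth rates of primitive matrices and of postcritically finite interval maps. In those theorems the only restrictions are arithmetic. Here there is also a threshold at $2$.

Theorem~\ref{th:main}(i) assumes nothing about the shape of $\varphi$, so we first have to extract a symmetry of $\varphi$ from the palindromes of $\bu$. This is related to a question of Hof, Knill and Simon \cite{HKS} on morphisms of \emph{class $P$}, those of the form $c\mapsto pq_c$ with $p$ and all $q_c$ palindromes. A binary or marked primitive morphism with a fixed point containing infinitely many palindromes has a power conjugate to a morphism of class $P$ \cite{Tan,LaPe}. For general morphisms this is false \cite{Labbe}, even when the defect is zero \cite{HVZ}. Harju, Vesti and Zamboni \cite{HVZ} showed that a fixed point of finite defect can be generated by two other morphisms conjugate to class $P$, but this does not describe $\varphi$ itself. The next theorem does. We write $\til\varphi$ for the morphism sending each letter $c$ to the reversal of $\varphi(c)$, and $S$ for the shift.

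\begin{theorem}\label{th:shift}
Let $\varphi$ be a primitive morphism having an aperiodic fixed point $\bu$ with $D(\bu)<+\infty$. There is $t\in\Z$ such that $\til\varphi(y)=S^t\varphi(y)$ for every two-sided sequence $y$ whose factors all occur in $\bu$.
\end{theorem}

The proofs have three main ingredients:
\begin{enumerate}
\item for a word of finite defect, the Rauzy graphs of large order become trees when each factor is identified with its reversal;
\item for $\lambda\le2$, the sums of distinct powers of $\lambda$ leave no gap larger than $1$;
\item a criterion from \cite{LPS}, which reduces zero defect to the absence of cycles in extension graphs.
\end{enumerate}

Section~\ref{sec:prelim} collects notation and known results. Theorem~\ref{th:shift} is proved in Section~\ref{sec:shift} and Theorem~\ref{th:main}(i) in Section~\ref{sec:small}. Section~\ref{sec:family} introduces a large family of morphisms whose fixed points have zero defect. In Section~\ref{sec:large} we use it to prove Theorem~\ref{th:main}(ii) and Corollary~\ref{co:main}. Section~\ref{sec:comments} contains some comments.

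\section{Preliminaries}\label{sec:prelim}

\subsection{Language of an infinite word}

Let $\bu$ be an infinite word over a finite alphabet $\A$. We write $\L$ for its set of factors and $\L_n$ for the factors of length $n$. We put $\C(n)=\#\L_n$, and $\P(n)$ is the number of palindromes in $\L_n$. The reversal of $w$ is $\til w$, and $\varepsilon$ is the empty word. The \emph{Parikh vector} of $w$ lists the number of occurrences of each letter in $w$. For $w\in\L$ let
\[
E(w)=\{(b,c)\in\A^2: bwc\in\L\},\qquad E^+(w)=\{c\in\A: wc\in\L\}.
\]
The factor $w$ is \emph{right special} if $\#E^+(w)\ge2$. \emph{Left special} factors are defined symmetrically, and a \emph{bispecial} factor is both.

The \emph{extension graph} $\Gamma(w)$ is the bipartite graph on the left and right extensions of $w$ with edge set $E(w)$. If $\L$ is closed under reversal and $w$ is a palindrome, then $E(w)$ is symmetric. In that case $\Theta(w)$ is the graph on $E^+(w)$ with an edge $\{b,c\}$ for each $(b,c)\in E(w)$ with $b\ne c$. The \emph{Rauzy graph} $G_n$ has vertex set $\L_n$, and each $z\in\L_{n+1}$ is an edge from its prefix to its suffix.

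A sequence $y\in\A^\Z$ is \emph{$n$-admissible} if all its factors of length $n$ lie in $\L$. We write $X$ for the set of sequences that are $n$-admissible for all $n$, and $(Sy)_i=y_{i+1}$. For a nonempty word $w$, we write $w^\Z$ for the periodic sequence $\cdots www\cdots$, and $\langle w\rangle_z$ for the number of occurrences of $z$ in $w^\Z$ that start within one given copy of $w$.

\subsection{Palindromic defect}

A position in a word is a \emph{lacuna} if the longest palindromic suffix of the prefix ending there occurs more than once in that prefix. The defect of a finite or infinite word equals its number of lacunas \cite{DJP,BHNR}. To see that a position is not a lacuna, it is enough to find one palindromic suffix that occurs only once.

A uniformly recurrent word of finite defect contains arbitrarily long palindromes, so its language is closed under reversal. We use the following two results.

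\begin{theorem}[\cite{BPS}, see also {\cite[Section 5]{LPS}}]\label{th:BPS}
If $\L$ is closed under reversal and $D(\bu)<+\infty$, then $\C(n+1)-\C(n)+2=\P(n)+\P(n+1)$ for all large $n$.
\end{theorem}

\begin{theorem}[{\cite[Section 7]{LPS}}]\label{th:LPS}
If $\L$ is closed under reversal and $D(\bu)>0$, then $\Gamma(w)$ contains a cycle for some non-palindromic $w\in\L$, or $\Theta(w)$ contains a cycle for some palindrome $w\in\L$.
\end{theorem}

We also need two elementary operations on words of zero defect; for related statements see \cite{GJWZ}.

\begin{lemma}\label{lem:interleave}
Let $w=w_1\cdots w_n$ have defect zero and let $a$ be any letter. Then $aw_1aw_2a\cdots aw_na$ has defect zero.
\end{lemma}

\begin{proof}
The first position is not a lacuna. Let $q=q_1\cdots q_m$ be the longest palindromic suffix of $w_1\cdots w_i$. It occurs there only once. Consider the position of $w_i$ in the new word, and the position following it.

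If $q$ contains a letter other than $a$, that letter fixes the parity of every occurrence of $\hat q=q_1aq_2\cdots aq_m$. Hence $\hat q$ and $a\hat qa$ occur for the first time at these two positions. If $q=a^m$, then the earlier runs of $a$ in the new word have length at most $2m-1$. Hence $a^{2m}$ and $a^{2m+1}$ occur for the first time at these two positions.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $\bv$ be an infinite word of defect zero, and let $z$ be a letter of $\bv$ such that $zz$ is not a factor. Let $g$ be a nonempty palindrome over new letters. Let $\pi$ map $z$ to $g$ and fix the other letters. Then $D(\pi(\bv))=D(g)$.
\end{lemma}

\begin{proof}
A palindrome ending in the first copy of $g$ lies inside that copy. So this copy contains exactly $D(g)$ lacunas.

Any other position lies in the image of a letter $v_i$ which is not the first $z$. Let $q$ be the longest palindromic suffix of $v_0\cdots v_i$. It occurs there only once, so $q\ne z$, and therefore $q$ contains a letter other than $z$. Remove equally many letters from both ends of $\pi(q)$, so that it ends at the position considered. Every occurrence of the resulting palindrome comes from an occurrence of $q$, since the maximal runs of new letters are exactly the copies of $g$. So the position is not a lacuna.
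\end{proof}

\subsection{Morphisms}

A morphism $\varphi$ of $\A^*$ is \emph{primitive} if some power of it maps every letter to a word containing all letters. Its growth rate $\lambda$ is the unique number for which there is a function $\ell:\A\to(0,+\infty)$, extended additively to words, with
\[
\ell(\varphi(w))=\lambda\,\ell(w)\qquad\text{for all }w\in\A^*.
\]
We call $\ell(w)$ the \emph{weight} of $w$. For $y\in\A^\Z$, the sequence $\varphi(y)$ is indexed so that $\varphi(y_0)$ starts at position $0$.

The reversal of $\varphi(w)$ is $\til\varphi(\til w)$. The morphisms $\varphi$ and $\til\varphi$ have the same incidence matrix. If $\varphi$ is primitive and the language of its fixed point is closed under reversal, then $\til\varphi$ generates the same language, and both morphisms map $X$ into itself.

\begin{proposition}\label{prop:known}
Let $\bu$ be an aperiodic fixed point of a primitive morphism $\varphi$ of growth rate $\lambda$.
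\begin{enumerate}[\rm(a)]
\item {\rm\cite{Queffelec}} The word $\bu$ is uniformly recurrent, and its letters have positive uniform frequencies. Moreover $|\varphi(v)|/|v|\to\lambda$ as $|v|\to\infty$ with $v\in\L$.
\item {\rm\cite{DHS,Cassaigne}} There is an integer $K$ such that, for all $n\ge1$, every word of $\L_n$ occurs in every word of $\L_{Kn}$, two occurrences of a word of $\L_n$ are at distance at least $n/K$, and $\C(n+1)-\C(n)\le K$.
\item {\rm\cite{Mosse1,Mosse2}} There is an integer $R$ with the following property. Let $x,x'$ be $R$-admissible, and consider an occurrence in $\varphi(x)$ and an occurrence in $\varphi(x')$ of a word $z$ with $|z|>2R$. Then $z=\alpha\varphi(v)\beta$ with $|\alpha|,|\beta|\le R$, and in both occurrences the part $\varphi(v)$ is the image of an occurrence of $v$, in $x$ and in $x'$ respectively.
\end{enumerate}
\end{proposition}

Part (c) is Moss\'e's recognizability theorem. It says that a bounded window around a position decides whether the image of a letter starts there, and of which letter. Being local, it applies to admissible sequences as well as to those in $X$.

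\section{A morphism and its reversal}\label{sec:shift}

In this section $\bu$ is an aperiodic fixed point of a primitive morphism $\varphi$, and $D(\bu)<+\infty$.

The tree in the next proof is the one used in \cite{BDGZ} for words of defect zero. The argument that follows is similar in spirit to the uniqueness of the hyperelliptic involution of a graph \cite{BaNo}.

\begin{lemma}\label{lem:balance}
If $n$ is large and $w^\Z$ is $n$-admissible, then $\langle w\rangle_z=\langle w\rangle_{\til z}$ for all words $z$ of length $n$.
\end{lemma}

\begin{proof}
Form a graph whose vertices are the classes $\{v,\til v\}$ with $v\in\L_{n-1}$. For each class $\{z,\til z\}$ with $z\in\L_n$ and $z\ne\til z$, draw an edge joining the class of the prefix of $z$ to the class of its suffix. The prefix and the suffix of a palindrome belong to the same class, so this graph is connected, like $G_{n-1}$. It has $\frac12(\C(n-1)+\P(n-1))$ vertices and $\frac12(\C(n)-\P(n))$ edges. By Theorem~\ref{th:BPS} it is a tree.

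The sequence $w^\Z$ traces a closed walk in this tree, and such a walk crosses each edge equally often in both directions. The two directions correspond to $z$ and $\til z$.
\end{proof}

\begin{lemma}\label{lem:gap}
There are $\eta>0$ and arbitrarily large $m$ such that no bispecial factor has length in $[m,(1+\eta)m]$.
\end{lemma}

\begin{proof}
Fix a word $F\in\L_{2Kn}$. A bispecial factor with length in $[n,2n]$ occurs in $F$. It begins with a left special factor of length $n$ and ends with a right special factor of length $n$. By Proposition~\ref{prop:known}(b) there are at most $K$ special factors of each kind, and each occurs at most $2K^2+1$ times in $F$. So the number of bispecial factors with length in $[n,2n]$ is bounded independently of $n$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shift}]
Take a large $m$ as in Lemma~\ref{lem:gap} and put $m'=\lfloor(1+\eta)m\rfloor$. If $v$ is not bispecial, then $bv,vc\in\L$ implies $bvc\in\L$. Hence every $(m+1)$-admissible sequence is $(m'+2)$-admissible. By Proposition~\ref{prop:known}(a), we can choose an integer $N$ with
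\begin{equation}\label{eq:N}
\max_{v\in\L_m}|\varphi(v)|+2R+1\;<\;N\;\le\;\min_{v\in\L_{m'}}|\varphi(v)|-\max_{c\in\A}|\varphi(c)|.
\end{equation}

\emph{Step 1: simple cycles.} Let $x=w^\Z$ be read along a simple cycle of $G_m$ of length $|w|$. We claim that $\til\varphi(x)$ is a shift of $\varphi(x)$.

Both $w^\Z$ and $\til w^{\,\Z}$ are $m'$-admissible. By the right inequality in \eqref{eq:N}, a factor of length $N$ of $\varphi(x)$ that starts in $\varphi(x_i)$ lies inside $\varphi(x_i\cdots x_{i+m'-1})$. So $\varphi(x)$ is $N$-admissible, and for $|z|=N$ the number $\langle\varphi(w)\rangle_z$ is determined by the numbers $\langle w\rangle_v$ with $v\in\L_{m'}$. The same holds for $\til w$, and Lemma~\ref{lem:balance} gives $\langle\til w\rangle_v=\langle w\rangle_v$. Applying Lemma~\ref{lem:balance} once more, now to $\varphi(\til w)$, we obtain
\begin{equation}\label{eq:counts}
\langle\varphi(w)\rangle_z=\langle\varphi(\til w)\rangle_z=\langle\varphi(\til w)\rangle_{\til z}=\langle\til\varphi(w)\rangle_z\qquad\text{for }|z|=N .
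\end{equation}

By Proposition~\ref{prop:known}(c) and the left inequality in \eqref{eq:N}, two occurrences in $\varphi(x)$ of a word of length $N-1$ come from two occurrences in $x$ of a word longer than $m$. The latter are congruent modulo $|w|$, so the former are congruent modulo $|\varphi(w)|$. Thus $\varphi(x)$ traces a simple cycle of $G_{N-1}$. By \eqref{eq:counts}, $\til\varphi(x)$ traces a closed walk with the same edges, which must be the same cycle. This proves the claim.

\emph{Step 2: two cycles meeting along one path.} The graph $G_m$ is strongly connected, and it is not a cycle because $\bu$ is aperiodic. Take a simple cycle $\gamma$ and an edge outside $\gamma$ that starts at a vertex $v_1$ of $\gamma$. Continue this edge by a shortest path back to $\gamma$, arriving at a vertex $v_2$. Adding the arc of $\gamma$ from $v_2$ to $v_1$ gives a second simple cycle $\gamma'$. The common edges of $\gamma$ and $\gamma'$ are exactly those of this arc.

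Let $x,x'$ be the periodic sequences read along $\gamma,\gamma'$, and let $W$ be the word read along the arc, so that $|W|\ge m$. Every common factor of $x$ and $x'$ longer than $m$ is a factor of $W$. The two sequences extend $W$ by different letters on the left and on the right. If $|W|\le m'$, this would make $W$ a bispecial factor of $\bu$. Hence $|W|>m'$.

\emph{Step 3: the shift is bounded.} The word $\til\varphi(W)$ occurs in $\til\varphi(x)$ and in $\til\varphi(x')$. By Step 1 it occurs in $\varphi(x)$ and in $\varphi(x')$. Its length is at least $N$, so Proposition~\ref{prop:known}(c) gives
\[
\til\varphi(W)=\alpha\varphi(v)\beta,\qquad|\alpha|,|\beta|\le R,
\]
where $v$ is a common factor of $x$ and $x'$ longer than $m$. Thus $W=W_1vW_2$ for some words $W_1,W_2$. Since $|\varphi(W)|=|\til\varphi(W)|$, we have $|\varphi(W_1W_2)|=|\alpha\beta|\le2R$.

Put $t=|\varphi(W_1)|-|\alpha|$. Then $|t|\le2R$, and $\til\varphi(W)_i=\varphi(W)_{i+t}$ whenever $R\le i<|\varphi(W)|-R$. The prefix of $W$ of length $m'$ belongs to $\L$, so for large $m$ it contains every word of $\L_{4R+1}$. For $y\in X$, the relation $\til\varphi(y)_i=\varphi(y)_{i+t}$ only involves the images of $4R+1$ consecutive letters of $y$. Therefore it holds for all $y\in X$ and all $i$.
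\end{proof}

\begin{example}
Let $\varphi:a\mapsto ac,\ b\mapsto acab,\ c\mapsto ab$ be Labb\'e's counterexample to the class $P$ conjecture, in the form given in \cite{HVZ}. In its fixed point the letter $a$ alternates with letters from $\{b,c\}$. We have
\[
\til\varphi(a)\,bac=cab\,\varphi(a),\qquad \til\varphi(b)\,cab=bac\,\varphi(b),\qquad \til\varphi(c)\,cab=bac\,\varphi(c).
\]
So Theorem~\ref{th:shift} holds with $t=-3$, although the word that conjugates $\til\varphi$ to $\varphi$ depends on the position.
\end{example}

\section{Proof of the conjecture for growth rate at most two}\label{sec:small}

We keep the hypotheses of Section~\ref{sec:shift} and assume $\lambda\le2$. By Theorem~\ref{th:shift}, one of the morphisms $\varphi,\til\varphi$, which we call $\psi$, satisfies
\[
\til\psi(y)=S^t\psi(y)\quad\text{for all }y\in X,\qquad\text{with } t\ge0 .
\]
In fact $t\ge1$. Otherwise $\varphi=\til\varphi$, and the first letter $a$ of $\bu$ is mapped to a palindrome beginning with $a$. By primitivity this palindrome is neither $a$ nor $aa$, so its weight exceeds $2\ell(a)$, contrary to $\lambda\le2$.

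Most of the work is to show that $t=1$. Call $\kappa(y)=\psi(y)_0\cdots\psi(y)_{t-1}$ the \emph{collar} of $y\in X$. Reading the first $|\psi(y_0)|+t$ letters of $\psi(y)$ in two ways gives
\begin{equation}\label{eq:collar}
\psi(y_0)\,\kappa(Sy)=\kappa(y)\,\til\psi(y_0).
\end{equation}
So $\kappa(y)$ and $\kappa(Sy)$ have the same Parikh vector. By uniform recurrence, all collars have the same Parikh vector $\vec\kappa$, and hence the same weight $\tau$.

\begin{lemma}\label{lem:power}
For every large $n$ there are words $\kappa_n^-(c)$ and $\kappa_n^+(c)$, $c\in\A$, all of the same length and of weight $\tau(1+\lambda+\dots+\lambda^{n-1})$, such that
\[
\psi^n(c)\,\kappa_n^+(c)=\kappa_n^-(c)\,\til\psi^{\,n}(c)\quad\text{for }c\in\A,\qquad \kappa_n^+(b)=\kappa_n^-(c)\quad\text{for }bc\in\L .
\]
\end{lemma}

\begin{proof}
Put $\psi_0=\psi$ and $\psi_1=\til\psi$, and let $M$ be their incidence matrix. For $e\in\{0,1\}^n$ let $\psi_e=\psi_{e_0}\circ\dots\circ\psi_{e_{n-1}}$. We claim that
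\[
\psi_e(y)=S^{T(e)}\psi^n(y)\qquad\text{for }y\in X,
\]
where the $T(e)$ letters of $\psi^n(y)$ skipped by this shift have Parikh vector $\sum_ke_kM^k\vec\kappa$. This follows by induction on $n$. Indeed, applying $\psi$ replaces the skipped word by its image, and applying $\til\psi$ does the same and then skips one more collar. In particular $T(e)$ does not depend on $y$, and the skipped word has weight $\tau\sum_ke_k\lambda^k$.

Since $\lambda\le2$, we have $\lambda^k\le1+(1+\lambda+\dots+\lambda^{k-1})$ for all $k$. By induction on $n$, consecutive elements of the set $\{\sum_{k<n}e_k\lambda^k\}$ therefore differ by at most $1$. So consecutive values of $T(e)$ differ by at most $\tau/\min_c\ell(c)$. Let $n$ be so large that $|\psi^n(c)|$ exceeds this constant for every letter $c$, and put $t_n=T(1,\dots,1)$.

If $y_0=c$, the intervals $[T(e),\,T(e)+|\psi^n(c)|)$ cover $[0,\,t_n+|\psi^n(c)|)$. On the interval with index $e$, the sequence $\psi^n(y)$ reads $\psi_e(c)$. Hence the first $t_n+|\psi^n(c)|$ letters of $\psi^n(y)$ depend only on $c$. This word begins with $\psi^n(c)$ and ends with $\til\psi^{\,n}(c)$. Let $\kappa_n^-(c)$ and $\kappa_n^+(c)$ be its prefix and its suffix of length $t_n$. They are the first $t_n$ letters of $\psi^n(y)$ and of $\psi^n(Sy)$, which gives both identities.
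\end{proof}

\begin{lemma}\label{lem:t1}
We have $t=1$.
\end{lemma}

\begin{proof}
Let $H$ be the graph on $\A$ with an edge, possibly a loop, joining $b$ and $c$ whenever $bc\in\L$. It is connected. As $\L$ is closed under reversal, $\Gamma(\varepsilon)$ is the bipartite double cover of $H$. So $\Gamma(\varepsilon)$ is connected if $H$ is not bipartite, and it has two components if $H$ is bipartite, with classes $\A_0$ and $\A_1$.

Call \emph{unit} any letter in the first case, and any word of $\A_0\A_1$ in the second. The words $\kappa_n^\pm(c)$ of Lemma~\ref{lem:power} are constant on the components of $\Gamma(\varepsilon)$. Hence, for each large $n$, one of them, say $p_n$, satisfies $\psi^n(w)p_n=p_n\til\psi^{\,n}(w)$ for all units $w$. Consequently
\begin{equation}\label{eq:prefix}
p_n\text{ is a prefix of }\psi^n(w)^\omega\text{ for every nonempty product $w$ of units.}
\end{equation}

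Suppose $H$ is bipartite. Positions $0$ and $t$ of $\psi(y)$ carry the first and the last letter of $\psi(y_0)$, and the two classes alternate along $\psi(y)$. So $|\psi(c)|\equiv t+1\pmod 2$ for all $c$.

\emph{Case 1: $H$ is bipartite and $t$ is odd.} All images have length at least $2$. By Proposition~\ref{prop:known}(a) they all have length $2$, and $\lambda=2$. We may take $\ell$ to be the length, so that $|p_n|=t(2^n-1)$. If $t\ge3$ and $n$ is large, then $|p_n|\ge2^{n+1}$, and by \eqref{eq:prefix} all units have the same image under $\psi^n$. Then $\psi^n(y)$ is periodic, which is impossible. So $t=1$.

If $H$ is bipartite and $t$ is even, then all images have odd length. So each image begins and ends in one class, and the images of consecutive letters begin in opposite classes. Since $\varphi(a)$ begins with $a$ for some letter $a$, it follows that $\psi(c)$ begins and ends in the class of $c$, for every $c$.

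Thus, outside Case 1, the image of a unit is a product of units. Let $w$ be a unit of minimal weight $\mu$. We claim that
\begin{equation}\label{eq:tau}
\tau<(1+\lambda)\mu .
\end{equation}
Put $U=\psi^n(w)$ and $V=\psi^{n+1}(w)$. These words do not commute. Otherwise all $\psi^k(w)$ with $k\ge n$ would be powers of one word, and $\bu$ would be periodic. By \eqref{eq:prefix}, $p_n$ is a common prefix of $U^\omega$ and $V^\omega$. By the theorem of Fine and Wilf it is shorter than $UV$, and so it is a prefix of $UV$. Comparing weights and letting $n\to\infty$, we get $\tau\le(\lambda^2-1)\mu$. This proves \eqref{eq:tau} for $\lambda<2$. If $\lambda=2$, then $V$ is not a prefix of $p_n$, because the prefix of $U^\omega$ of weight $\ell(V)$ is $U^2$. So $\ell(p_n)<\ell(V)$, whence $\tau\le2\mu$, and \eqref{eq:tau} holds again.

\emph{Case 2: $H$ is bipartite and $t$ is even.} For $i=0,1$ let $c_i$ be a lightest letter of $\A_i$, so that $\ell(c_0c_1)=\mu$. If $\psi(c_i)$ had length at least $3$, its weight would exceed $2\ell(c_i)$. Hence $\psi(c_0)=a\in\A_0$ and $\psi(c_1)=b\in\A_1$ are letters, and $\ell(ab)=\lambda\mu$. Each of $a,b$ begins some collar, and therefore occurs in all collars. A collar has $t/2$ letters from each class, so $\tau\ge\lambda\mu+(t/2-1)\mu$. By \eqref{eq:tau}, $t=2$, and the collars are $ab$ and $ba$.

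The words $\psi(a)$ and $\psi(b)$ begin with $a$ and $b$ respectively, and so have length at least $3$. Each contains a collar and a further letter. Adding their weights gives $\lambda\ell(ab)>2\ell(ab)$. So this case does not occur.

\emph{Case 3: $H$ is not bipartite.} Suppose $t\ge2$, and let $y_0$ be a letter of minimal weight $\mu$. Then $|\psi(y_0)|\le2$, so $\psi(y_0)$ is a prefix of $\kappa(y)$. By \eqref{eq:tau}, the rest of $\kappa(y)$ has weight less than $\mu$ and is empty. Thus $t=2$, and $\psi(y_0)=\kappa(y)$ consists of two letters of weight $\mu$. By primitivity all letters have weight $\mu$, so $\kappa(y)=\psi(y_0)$ for all $y\in X$. Now \eqref{eq:collar} gives $\psi(y_1)=\til\psi(y_0)$ for all $y\in X$. Then $\psi(y)$ is periodic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
By Lemma~\ref{lem:t1}, all collars are equal to a single letter $a$. By \eqref{eq:collar}, $\psi(c)=aq_c$ with $q_c$ a palindrome, for every letter $c$. In particular $\psi$ has a fixed point beginning with $a$, whose language is $\L$. Normalize the weight by $\ell(a)=1$. Then $\ell(q_c)=\lambda\ell(c)-1$, so every letter has weight at least $1/\lambda$.

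Let $\lambda<2$. A word of weight less than $1$ has at most one letter. If $\ell(c)\le1$, then $\ell(q_c)<\ell(c)$. So $a_1=a$, $a_{i+1}=q_{a_i}$ defines a sequence of letters of strictly decreasing weight, which ends with a letter $a_d$ such that $q_{a_d}=\varepsilon$. Here $d\ge2$, since $\lambda>1$. By primitivity there are no other letters, and $\psi$ is the $d$-bonacci morphism. Its reversal has no fixed point, so $\varphi=\psi$. The fixed point is episturmian, and therefore has defect zero \cite{DJP}.

Let $\lambda=2$. Define $g_0=q_a$ and $\psi(g_j)=ag_{j+1}$. Every $g_j$ has weight $1$. A palindrome of weight $1$ is a letter, or a square $cc$ with $\ell(c)=1/2$ and $\psi(c)=a$. If $g_j$ is a letter, then $g_{j+1}$ is a palindrome. If $g_j=cc$, then $g_{j+1}=a$ and the sequence starts again. So each $g_j$ is a letter or a square $cc$, for one fixed letter $c\neq a$ that occurs in no other way.

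Put $P_0=a$ and $P_{j+1}=P_jg_jP_j$. By induction $P_{j+1}=\psi(P_j)a$, so the $P_j$ are prefixes of the fixed point of $\psi$. Replace each square $cc$ among the $g_j$ by one new letter $z$. Then $P_j$ becomes a word obtained from a single letter by repeating the operation of Lemma~\ref{lem:interleave}, so it has defect zero. It does not contain $zz$. By Lemma~\ref{lem:insert}, restoring the squares keeps the defect equal to zero. The defect depends only on the language, so $D(\bu)=0$.
\end{proof}

\section{A family of morphisms with zero defect}\label{sec:family}

Fix integers $N\ge2$ and $k\ge2$. The alphabet consists of a letter $a$ and the pairs $(i,j)$ with $0\le i<N$ and $1\le j\le k$. We abbreviate $(0,j)$ to $j$. We view the alphabet as a tree with centre $a$ and $N$ legs, where \emph{leg $i$} is the path $(i,1),\dots,(i,k)$ and $(i,1)$ is joined to $a$. Removing an edge of this tree separates from $a$ one of the sets
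\[
U(i,j)=\{(i,j),(i,j+1),\dots,(i,k)\},
\]
which we call \emph{cuts}.

For $2\le j\le k$ and $s\ge2$, the \emph{peak} $h(j,s)$ is the palindrome
\[
h(j,s)=2\,3\cdots(j-1)\;j^s\;(j-1)\cdots3\,2 ,
\]
with $h(2,s)$ consisting of $s$ copies of the letter $2$. Choose integers $0=n_0<n_1<\dots<n_k$ and pairwise distinct peaks $h_1,\dots,h_{n_k}$. Put
\[
Z_0=1,\qquad Z_n=Z_{n-1}h_nZ_{n-1},\qquad V_j=Z_{n_j},
\]
and define
\begin{equation}\label{eq:phi}
\varphi(a)=aV_0a,\qquad\varphi(i,j)=(i+1,j)\quad(i<N-1),\qquad\varphi(N-1,j)=aV_ja .
\end{equation}
The images of letters, which we call \emph{blocks}, are palindromes, and none is a prefix of another. Let $\bu$ be the fixed point beginning with $a$. Its language is closed under reversal, because its prefixes $\varphi^n(a)$ are palindromes.

\begin{proposition}\label{prop:family}
The word $\bu$ is aperiodic and has defect zero. The restriction of $\varphi$ to the letters of $\bu$ is primitive.
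\end{proposition}

We prove this by controlling the position of each $E(w)$ relative to the cuts.

\begin{definition}
Let $w\in\L$ and let $U,U'$ be cuts. The triple $(w,U,U')$ is a \emph{crossing} if $E(w)$ meets each of the four sets $U\times U'$, $U\times U'^c$, $U^c\times U'$ and $U^c\times U'^c$.
\end{definition}

\begin{lemma}\label{lem:crossing}
If $(w,U,U')$ is a crossing, then $w$ is a palindrome, and $U$ and $U'$ induce the same partition of $E^+(w)$.
\end{lemma}

\begin{proof}
We use two observations.
\begin{enumerate}[(O1)]
\item If there are letters $b_0,c_0$ such that every $(b,c)\in E(w)$ has $b=b_0$ or $c=c_0$, then $w$ has no crossing.
\item If $w$ is a palindrome with at most two right extensions, then the conclusion holds for $w$.
\end{enumerate}
We argue by induction on $|w|$ and, for equal lengths, on the sum of the leg numbers of the letters of $w$.

\emph{Case 1: $w=\varepsilon$.} Consecutive letters of $\bu$ are equal or adjacent in the tree. Indeed, this is true inside blocks. It is also preserved by the map sending a letter to the first, and last, letter of its block. For two distinct edges of a tree, the two sides facing away from each other are at distance at least $2$. So a crossing has $U=U'$.

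\emph{Case 2: $w=a$.} Every $a$ is preceded or followed by the letter $1$, and (O1) applies.

\emph{Case 3: $w$ is a nonempty word over $\{2,\dots,k\}$.} Then $w$ occurs only inside peaks. If $w$ contains an ascent $j(j+1)$, then it begins with one and is not left special. If it contains a descent, it is not right special. So $w=j^f$. If $f\ge2$, then $E^+(w)\subset\{j-1,j\}$ and (O2) applies. If $f=1$, then $E^+(w)\subset\{j-1,j,j+1\}$, so each of $U,U'$ is $U(0,j)$ or $U(0,j+1)$. In $E(w)$ the letter $j+1$ is paired only with $j-1$, which excludes $U(0,j+1)$. So $U=U'$.

\emph{Case 4: $w$ is a word over leg $0$ containing the letter $1$.} If $w$ is one of the $V_j$, then $E^+(w)\subset\{a,2\}$ and (O2) applies. Assume that it is not. Every occurrence of $w$ lies in a block
\[
aZ_na=a\;1\;h_{\nu(1)}\;1\;h_{\nu(2)}\;1\cdots1\;h_{\nu(2^n-1)}\;1\;a ,
\]
where $2^{\nu(m)-1}$ is the largest power of $2$ dividing $m$. Call the two letters $a$ the \emph{slots} $0$ and $2^n$, and call the $m$-th peak slot $m$. The left neighbour of the occurrence lies in some slot $m$, and its right neighbour lies in some slot $m'>m$. Each neighbour is determined by $w$ and the content of its slot.

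The peaks are distinct, so $w$ determines the sequence $\nu(m+1),\dots,\nu(m'-1)$. Let $\nu^*$ be its maximum, with $\nu^*=0$ if it is empty. If $\nu^*>0$, the maximum is attained at a single slot $m^*$, and
\[
m^*-2^{\nu^*-1}\le m,\qquad m'\le m^*+2^{\nu^*-1}.
\]
The differences $m^*-m$ and $m'-m^*$ depend only on $w$. If the first inequality is strict, then slot $m$ contains $h_{\nu(m^*-m)}$ in every occurrence, and $w$ is not left special. If the second is strict, then $w$ is not right special.

Otherwise, and also when $\nu^*=0$, the numbers $m$ and $m'$ are consecutive multiples of $2^{\nu^*}$. Since $w\ne Z_n$, we have $n>\nu^*$. So in every occurrence one of the slots $m,m'$ contains $h_{\nu^*+1}$, and (O1) applies.

\emph{Case 5: $w\ne a$ and $w$ contains a letter outside leg $0$.} A letter of a leg $i\ge1$ is a block by itself. A letter $a$ starts a block if and only if it is followed by $1$, and if and only if it is not preceded by $1$. So all occurrences of $w$ in $\bu=\varphi(\bu)$ are cut into blocks in the same way:
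\[
w=\til\alpha\,\varphi(z)\,\beta ,
\]
where $\alpha$ and $\beta$ are proper, possibly empty, prefixes of blocks. Each pair $(b,b')\in E(w)$ comes from a pair $(c,c')\in E(z)$ such that $\alpha b$ is a prefix of $\varphi(c)$ and $\beta b'$ is a prefix of $\varphi(c')$. In a crossing, $U'$ separates two possible values of $b'$. This can happen in two ways.
\begin{itemize}
\item $\beta=\varepsilon$. Then $U'=U(i,j)$ with $i\ge1$, and $b'\in U'$ if and only if $c'$ lies in the cut $F'=U(i-1,j)$.
\item $\beta=aV_{j-1}$ for some $1\le j\le k$. Write $(N-1,0)$ for $a$. Then either $c'=(N-1,j-1)$ and $b'=a$, or $c'$ lies in the cut $F'=U(N-1,j)$ and $b'=2$.
\end{itemize}
In the same way $\alpha$ and $U$ determine a cut $F$, and $(z,F,F')$ is a crossing. Either $|z|<|w|$, or $w$ consists of one-letter blocks and $z$ has a smaller sum of leg numbers. By induction, $z$ is a palindrome, and $F$ and $F'$ induce the same partition of $E^+(z)$.

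If $\alpha=\beta=\varepsilon$, then $w=\varphi(z)$ is a palindrome. Its right extensions are first letters of blocks of letters in $E^+(z)$, so $U$ and $U'$ partition them in the same way.

Otherwise, by symmetry, let $\beta=aV_{j-1}$. Then $E^+(z)$ contains $(N-1,j-1)$ and a letter of $U(N-1,j)$. These two letters are separated by $F'$, and hence by $F$. So $F=U(N-1,j')$ with $j'\ge j$, and $\alpha=aV_{j'-1}$. Exchanging the two sides gives $j\ge j'$. Thus $\alpha=\beta$, the word $w$ is a palindrome with $E^+(w)\subset\{a,2\}$, and (O2) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
The letter $a$ occurs in $\varphi(a)$, and in $\varphi^N(c)$ for every letter $c$. Every letter of $\bu$ occurs in some $\varphi^n(a)$. This gives primitivity.

The letter $a$ is right special, since it can be followed by $1$ and by $(1,1)$. Let $z$ be a right special factor containing $a$, with extensions $c\ne c'$. Then $\varphi(z)$, followed by the longest common prefix of $\varphi(c)$ and $\varphi(c')$, is a longer right special factor containing $a$. So $\bu$ is aperiodic.

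Suppose $D(\bu)>0$, and take a cycle given by Theorem~\ref{th:LPS}. Let $Q$ be the set of its left vertices if it lies in $\Gamma(w)$, and the set of all its vertices if it lies in $\Theta(w)$. Choose $c\in Q$ as far from $a$ as possible. There is a cut $U$ with $U\cap Q=\{c\}$. Let $b,b'$ be the two neighbours of $c$ on the cycle, and let $U'$ be a cut separating them. Each of $b,b'$ has a second neighbour on the cycle, and it lies in $Q\setminus\{c\}$. So $(w,U,U')$ is a crossing.

If $w$ is not a palindrome, this contradicts Lemma~\ref{lem:crossing}. If the cycle lies in $\Theta(w)$, then $b,b'\in E^+(w)$ are separated by $U'$ but not by $U$, which contradicts the same lemma.
\end{proof}

\section{Counterexamples with prescribed growth rate}\label{sec:large}

Letters that wait for many steps before they expand, and the use of a rational cone around the dominant eigenvector, are ideas of Lind \cite{Lind} and Thurston \cite{Thurston}. Proposition~\ref{prop:family} leaves enough freedom to apply them while keeping the defect zero.

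\begin{proposition}\label{prop:perron}
Let $\lambda>2$ be a Perron number. The data of Section~\ref{sec:family} can be chosen so that $\varphi$, restricted to the letters of $\bu$, has growth rate $\lambda$. Moreover, we can take $n_1\ge2$ and $h_1=h(2,s)$ with $s$ as large as we wish.
\end{proposition}

\begin{proof}
We look for weights $\ell(a)=1$ and $\ell(i,j)=\lambda^i\ell_j$, with positive $\ell_j\in\Z[\lambda]$. By \eqref{eq:phi}, the morphism $\varphi$ multiplies all weights by $\lambda$ if and only if
\begin{equation}\label{eq:target}
\ell_1=\lambda-2\qquad\text{and}\qquad\ell(V_j)=\lambda^N\ell_j-2\quad(1\le j\le k).
\end{equation}
So we put $\ell_1=\lambda-2>0$. Note that
\[
\ell(h(p,s))=e_p+s\ell_p,\qquad\text{where } e_p=2(\ell_2+\dots+\ell_{p-1}).
\]

\emph{Choice of the weights.} Let $d$ be the degree of $\lambda$, and regard $\Q(\lambda)$ as a dense subset of the real vector space $\Q(\lambda)\otimes_\Q\R$ of dimension $d$. The inclusion $\Q(\lambda)\subset\R$ extends to a linear form $f$ on this space. Since $\lambda$ is a Perron number, multiplication by $\lambda$ has a simple dominant eigenvalue, with an eigenvector $\omega$ satisfying $f(\omega)=1$. Thus, for $\xi\in\Q(\lambda)$, the vector $\lambda^N\xi$ divided by the scalar $\lambda^N$ tends to $f(\xi)\,\omega$ as $N\to\infty$.

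Take a real basis consisting of vectors close to $\omega$ and having average $\omega$. Perturb it to a basis inside $\Q(\lambda)$, and multiply its elements by suitable positive integers. We obtain a basis $\ell_2,\dots,\ell_{d+1}$ of $\Q(\lambda)$, consisting of positive elements of $\Z[\lambda]$, in which $\omega$ has positive coordinates $\omega_1,\dots,\omega_d$, and such that
\begin{equation}\label{eq:growth}
\ell_j>2^{d+2}\ell_{j-1}
\end{equation}
for $2\le j\le d+1$.

The subgroup $\Lambda=2^d(\Z\ell_2+\dots+\Z\ell_{d+1})$ has finite index $I$ in $\Z[\lambda]$. Put $k=d+1+I$. Choose $\ell_{d+2},\dots,\ell_k\in\Z[\lambda]$ successively, so that the numbers $e_p+\ell_p$ with $d+2\le p\le k$ represent all classes modulo $\Lambda$. By adding large multiples of $I$, we can ensure \eqref{eq:growth} for all $2\le j\le k$. None of these choices depends on $N$.

\emph{Choice of the peaks.} Put $n_j=(d+1)j$. To pass from $V_{j-1}$ to $V_j$ we use, in this order, the peaks
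\[
h(2,s_{j,1}),\quad h(3,s_{j,2}),\quad\dots,\quad h(d+1,s_{j,d}),\quad h(p_j,\,1+Ij),
\]
where $d+2\le p_j\le k$. Let $T_0=\ell_1$ and $T_j=\lambda^N\ell_j-2$ for $j\geq 1$. Since $\ell(Z_n)=2\ell(Z_{n-1})+\ell(h_n)$, condition \eqref{eq:target} amounts to
\begin{equation}\label{eq:solve}
\sum_{i=1}^d2^{d+1-i}s_{j,i}\,\ell_{i+1}=T_j-2^{d+1}T_{j-1}-\sum_{i=1}^d2^{d+1-i}e_{i+1}-\bigl(e_{p_j}+(1+Ij)\ell_{p_j}\bigr)
\end{equation}
for $1\le j\le k$. The last bracket is congruent to $e_{p_j}+\ell_{p_j}$ modulo $\Lambda$. So we can choose $p_j$ so that the right-hand side lies in $\Lambda$. Then \eqref{eq:solve} has a unique solution in integers $s_{j,i}$.

Put $\xi_1=\ell_1$ and $\xi_j=\ell_j-2^{d+1}\ell_{j-1}$ for $j\ge2$. By \eqref{eq:growth}, $0<\xi_1<\dots<\xi_k$. The right-hand side of \eqref{eq:solve} differs from $\lambda^N\xi_j$ by an element of a finite set that does not depend on $N$. Hence
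\[
2^{d+1-i}s_{j,i}=\lambda^N\bigl(\xi_j\omega_i+o(1)\bigr)\qquad\text{as }N\to\infty .
\]
For large $N$, the integers $s_{j,i}$ are therefore as large as we wish, and for fixed $i$ they increase strictly with $j$. The exponents $1+Ij$ are also distinct and at least $2$. So the peaks are well defined and pairwise distinct.
\end{proof}

To create defect, we split one letter into a palindrome over new letters, several of which have the same image. This is also the mechanism behind the example of Bucci and Vaslet, as analysed in \cite[Section 8]{LPS}.

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Take $\varphi$ from Proposition~\ref{prop:perron} with $s\ge r+3$, restricted to the letters of $\bu$. By Proposition~\ref{prop:family}, this settles the case $r=0$. Let $r\ge1$.

The letter $z=(N-1,1)$ occurs in $\bu$. The word $zz$ does not, since it could only descend from a factor $11$. The first half of the palindrome $\varphi(z)=b_1\cdots b_M$ contains, away from the centre, a run of $r+3$ letters $2$.

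Define a palindrome $g=g_1\cdots g_M$ over new letters as follows. On the $r+3$ positions of that run, write a prefix of $(f_1f_2f_3)^\omega$, where $f_1,f_2,f_3$ are three distinct letters. On the other positions up to $\lceil M/2\rceil$, write further pairwise distinct letters. Complete the word by symmetry.

The first half of $g$ contains no palindrome of length $2$ or $3$. So its lacunas are exactly the $r$ positions where some $f_i$ is repeated. Every later position ends a palindrome centred at the centre of $g$, and that palindrome occurs only once. Thus $D(g)=r$. Let $\pi$ map $z$ to $g$ and fix the other letters. By Lemma~\ref{lem:insert}, $D(\pi(\bu))=r$. The word $\pi(\bu)$ is aperiodic, because it gives back $\bu$ when each copy of $g$ is replaced by $z$.

Define a morphism $\chi$ by $\chi(g_i)=b_i$, and by $\chi(c)=\varphi(c)$ for the old letters $c\ne z$. It is well defined and non-erasing, and $\chi\circ\pi=\varphi$. Put $\theta=\pi\circ\chi$. Then $\theta\circ\pi=\pi\circ\varphi$, so $\theta$ fixes $\pi(\bu)$. Moreover $\theta^{n+1}=\pi\circ\varphi^n\circ\chi$ for all $n$, so $\theta$ is primitive and has growth rate $\lambda$.
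\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
Part (a) is immediate from Theorem~\ref{th:main}. For (b), it remains to realize the values $\lambda_d$ and $2$. The $d$-bonacci word is aperiodic and has defect zero. So does the period-doubling word, fixed by $a\mapsto ab$, $b\mapsto aa$: its prefixes of length $2^n-1$ are obtained by repeating the operation of Lemma~\ref{lem:interleave}.

For (c), apply Theorem~\ref{th:main}(ii) with $r=1$ and a Perron number $\lambda>2$ of degree at least $d$. Suppose that the fixed point is the image of a word over an alphabet $\mathcal B$. Then its vector of letter frequencies lies in the span of the Parikh vectors of the images of the letters of $\mathcal B$. This vector has entries in $\Q(\lambda)$ and is an eigenvector of the incidence matrix for $\lambda$. The span is defined over $\Q$, so its complexification contains all Galois conjugates of this vector. These are eigenvectors for distinct eigenvalues. Hence $\#\mathcal B\ge d$.
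\end{proof}

\section{Comments}\label{sec:comments}

\begin{itemize}
\item The morphisms constructed for Theorem~\ref{th:main}(ii) map every letter to a palindrome. So the conjecture fails at every admissible growth rate above $2$ even inside class $P$. The growth rate is a property of the morphism and not of its fixed point. Thus part (i) applies to a word as soon as one primitive morphism fixing it has growth rate at most $2$.

\item The number $2$ enters the two halves of the proof in different ways. In Section~\ref{sec:small}, it is the largest $\lambda$ for which the $2^n$ compositions of $\psi$ and $\til\psi$ leave no gaps. In Section~\ref{sec:large}, the letter in the middle of $\varphi(a)=a1a$ needs the positive weight $\lambda-2$.

\item Our construction uses large alphabets, of a size that depends on $\lambda$ and $r$. By \cite{LPS}, a counterexample needs at least three letters, and it needs at least as many letters as the degree of $\lambda$. We do not know the smallest alphabet that carries a counterexample of a given growth rate.
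\end{itemize}

\end{document}
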